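\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rent}{\mathsf{rent}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\optalg}{\mathit{OPT}_{\mathsf{Alg}}}
\newcommand{\optbench}{\mathit{OPT}_{\mathsf{Bench}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}

\title{Truthfulness Makes Multidimensional\\ Submodular Procurement Intractable}
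\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{budget-feasible mechanism design}, a buyer with a public valuation $v$ and a
limited budget purchases items from players whose costs are private. If $v$ is monotone
submodular and each player owns one item, then polynomially many value queries suffice for
a truthful constant-factor approximation. Neogi, Pashkovich and Swamy extended the model to
players who own many items. They identified a suitable benchmark and approximated it within
a constant factor using a demand oracle.

\emph{We prove that with value queries, truthfulness costs a polynomial factor, even when
all costs are additive.}

Suppose there are $n$ items and each player owns $m$ of them. Every truthful-in-expectation
budget-feasible mechanism that makes polynomially many value queries has approximation ratio
$\Omega((m/\log n)^{1/24})$, and ratio $O(\lceil m/\log n\rceil)$ is achievable. So a
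constant ratio is possible \emph{if and only if} $m=O(\log n)$. If item costs lie in $[1,R]$,
with $R$ at most a small power of $m/\log n$, the optimal ratio is $\Theta(R)$, and a
mechanism that ignores the bids attains it. Assuming indistinguishability obfuscation and
$\mathsf{NP}\neq\mathsf{RP}$, a polynomial lower bound also holds when $v$ is given
explicitly as a circuit.

The same construction gives polynomial lower bounds for truthful welfare maximization in
procurement without a budget, and for the gap of efficiently solvable relaxations of
submodular maximization in the value-oracle model.
\end{abstract}

\section{Introduction}\label{intro}

In \emph{budget-feasible mechanism design}, introduced by Singer~\cite{Singer10}, a buyer has
a budget $B$ and a public valuation $v$ on a set $U$ of $n$ items. The items belong to
players who incur private costs for supplying them. A \emph{budget-feasible mechanism}
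chooses what to buy and what to pay so that truthful reporting is optimal, no truthful player
loses money, and the payments total at most $B$. The aim is to buy a set of large value.

The central positive result of the area concerns monotone submodular valuations. When each
player owns a single item, there are polytime constant-factor mechanisms that do nothing more
with $v$ than evaluate it~\cite{Singer10,ChenGL11,BalkanskiGGST22}. So incentives cost only a
constant factor over the $\frac{\eu}{\eu-1}$-approximation that is possible with known
costs~\cite{Sviridenko04}.

Neogi, Pashkovich and Swamy~\cite{NPS} recently introduced the \emph{multidimensional}
problem, in which each player $i\in[k]$ owns a set $G_i$ of items. They showed that a
monopolist makes the algorithmic optimum $\optalg=\max\{v(S):c(S)\le B\}$ inapproximable, and
proposed the benchmark
\[
\optbench\ :=\ \max_{S\sse U}\Bigl\{\min_{i\in[k]}v(S\sm G_i):\ c(S)\le B\Bigr\}.
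\]
They obtained constant-factor approximations to $\optbench$ for XOS valuations, which include
the monotone submodular ones. Except for additive valuations, their polytime mechanisms
require a \emph{demand oracle} or a variant of one. Such an oracle maximizes value minus cost
exactly.

For general XOS valuations, value queries are too weak even when costs are
known~\cite{Singer10}. For submodular valuations there is no such obstacle. On the other
hand, a single demand query is already $\mathsf{NP}$-hard to answer for coverage functions.
This leaves the basic computational question about the new model:
\begin{quote}
\emph{Does Singer's theorem extend to players who own many items? That is, do polynomially
many value queries suffice for a constant-factor budget-feasible mechanism, at least when
costs are additive?}
\end{quote}

\subsection{Our contributions and results}

We show that the answer is no, and that the loss is polynomial. Throughout, $v$ is monotone
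submodular, costs are additive, $m=\max_i|G_i|$, and approximation ratios are relative to
$\optbench$ unless stated otherwise. Our lower bounds require truthfulness, individual
rationality and the budget constraint only \emph{in expectation}, and they place no limit on
the work needed to compute payments. Our mechanisms satisfy all three conditions for every
outcome of their random choices.

\begin{theorem}[Informal version of Theorems~\ref{mainthm}, \ref{upperthm} and~\ref{flatthm}]
\label{introthm}
Consider mechanisms that access $v$ through value queries, with any number $k\ge2$ of
players.
\begin{enumerate}[(a),topsep=0.5ex,itemsep=0ex]
\item A budget-feasible-in-expectation mechanism that makes at most $Q$ queries, where
$Q\ge m$, has approximation ratio $\Omega\bigl((m/\log Q)^{1/24}\bigr)$. In particular,
$2^{m^{1/25}}$ queries do not suffice for ratio $o(m^{1/25})$.
\item There is a polytime universally budget-feasible mechanism with ratio
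$O(\lceil m/\log n\rceil)$. Hence a constant ratio is achievable with $\mathrm{poly}(n)$
queries if and only if $m=O(\log n)$.
\item Suppose that all item costs lie in $[1,R]$, where $R\le B$ and $R$ is at most a small
enough multiple of $(m/\log n)^{1/24}$. Then the best ratio achievable with
$\mathrm{poly}(n)$ queries is $\Theta(R)$. It is attained by ignoring the bids and paying $R$
per item.
\end{enumerate}
\end{theorem}

By part (b), Singer's theorem extends exactly as far as one can afford to enumerate all
subsets of a player's items. The lower bound is caused by the combination of incentives and
efficiency, since dropping either one restores a constant ratio (Table~\ref{summary}). It also
holds in large markets, where every player has a negligible share of both the optimum and the
budget (Remark~\ref{large}).

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}\hline
Setting & Access to $v$ & Polytime ratio & Reference\\ \hline
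Known costs & Value & $\eu/(\eu-1)$ & \cite{Sviridenko04}\\
Truthful, $m=1$ & Value & $O(1)$ & \cite{Singer10}\\
Truthful, any $m$ & Demand & $O(1)$ & \cite{NPS}\\ \hline
Truthful, any $m$ & Value & $\Omega((m/\log n)^{1/24})$ & Theorem~\ref{mainthm}\\
Truthful, any $m$ & Value & $O(\lceil m/\log n\rceil)$ & Theorem~\ref{upperthm}\\
Truthful, two players & Circuit & more than $n^{1/200}$ & Theorem~\ref{circuitthm}\\ \hline
\end{tabular}
\caption{Monotone submodular valuations and additive costs. The last row assumes
indistinguishability obfuscation and $\mathsf{NP}\ne\mathsf{RP}$. The other rows are
unconditional.}\label{summary}
\end{table}

\paragraph{Explicit valuations.}
Since $v$ is public, one may hope to avoid a query lower bound by inspecting a description of
$v$. We show that if indistinguishability obfuscation exists, then a polytime
$n^{1/200}$-approximate mechanism for valuations given as circuits implies
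$\mathsf{NP}=\mathsf{RP}$ (Theorem~\ref{circuitthm}).

\paragraph{Beyond budgets.}
The construction has two further consequences.
\begin{itemize}[topsep=0.5ex,itemsep=0ex]
\item For the welfare objective $v(S)-c(S)$, Deng et al.~\cite{DengKMPVZ24} turn the optimal
bicriteria algorithms into efficient truthful mechanisms when each player owns one item. With
a player who owns many items, a polynomial loss is unavoidable, even if payments are
unrestricted (Theorem~\ref{welfarethm}).
\item For submodular maximization under a cardinality constraint, an efficient value-query
algorithm whose expected value never drops when more items become available must lose a
polynomial factor. The same holds for efficiently solvable relaxations, such as concave
programs (Theorem~\ref{monothm}).
\end{itemize}

We have not optimized the exponents, and the right power of $m/\log n$ remains open. So does
hardness for explicit valuations without a cryptographic assumption.

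\subsection{Technical overview}

Known value-query lower bounds for truthful combinatorial auctions hide information inside a
bidder's private type. Here a type is a list of $m$ numbers, which the mechanism reads in
full. The only object that is hard to explore is $v$, and truthfulness imposes no relation
between different valuations. We therefore alternate between changing the costs, where
truthfulness applies, and changing the valuation, where we need the change to go unnoticed.

\paragraph{(A) Rent is monotone.}
A player's \emph{rent} is her utility minus the utility she would get if all her costs were
maximal. A player whose cheap items form a set $C$ can imitate one whose cheap items form a
subset $A\sse C$. So for a fixed valuation, rent increases with the set of cheap items. Rent
can also be estimated by running the allocation rule, so it cannot be sensitive to features
of $v$ that are hard to find.

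\paragraph{(B) Hiding in both directions.}
We construct a submodular \emph{bridge} function with two random sets $A\sse C$, where $C$ is
about twice as large as $A$. Subsets of $A$ are worth a constant factor more than typical
subsets of $C$ of the same size. An algorithm that is given $C$ cannot detect $A$, and an
algorithm that is given $A$ cannot detect $C$. Start with a function whose only special set
is $A$, and let $A$ be cheap. Switch unnoticed to the bridge, make all of $C$ cheap, and
switch unnoticed to a function whose only special set is $C$. The rent has essentially not
fallen, but the cheap items have lost a constant factor of their value.

No single hidden set can give more than a constant gap, because the greedy algorithm would
notice. However, our step ends with a function of the same form as the one it started from,
with no trace of $A$ left. So it can be repeated. After $O(\log R)$ steps we find that a
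nearly worthless \emph{decoy} earns about as much rent as a valuable set.

\paragraph{(C) From rent to value.}
Each player owns $R$ blocks of items. Either all of them are decoys, or a random prefix
consists of decoys and the next block is valuable. A telescoping sum shows that an all-decoy
player's rent is about $R$ times the number of items bought from a valuable block. Rents are
paid out of the budget, so few valuable items can be bought.

\paragraph{(D) Dropping the oracle.}
Following Dobzinski and Vondr\'ak~\cite{DobzinskiV12}, we let a hidden set encode the
satisfying assignment of a formula, and evaluate the function by list decoding. The new
difficulty is that the two switches need different descriptions of the same bridge: one
contains $A$ and the other contains $C$. Obfuscation makes these descriptions
interchangeable.

\subsection{Related work}

For single-item players, the constant for submodular valuations has been improved many times;
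see~\cite{ChenGL11,AnariGN14,BalkanskiGGST22,Improved26}. For subadditive valuations, a line
of work~\cite{DobzinskiPS11,BeiCGL12,NPSloglog} recently led to a polytime constant-factor
mechanism with demand queries~\cite{Anagnostides26}. Among the known lower bounds,
those in~\cite{ChenGL11,AnariGN14,ChanC14,NPS} come from incentives alone, and those for XOS
valuations in~\cite{Singer10,AmanatidisKS19} come from query complexity alone. Neither kind
of argument can give a superconstant bound for our problem. On the positive side,
\cite{NPS} gives an $O(m)$-approximation by reduction to single-item players, and a
sequential mechanism for submodular valuations on which our Section~\ref{upper} is based.

The closest work in technique concerns combinatorial auctions with \emph{private} submodular
valuations. Dobzinski~\cite{Dobzinski11} proved a polynomial value-query lower bound for
universally truthful mechanisms. Dughmi and Vondr\'ak~\cite{DughmiV11} proved one for
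truthful-in-expectation mechanisms, and we borrow their idea of amplifying a constant gap
over logarithmically many levels of random sets. Their levels are tied together by the menu
offered to a bidder, which does not depend on her valuation. In our setting the menu may
depend arbitrarily on $v$, which is why we must also hide $C$ from $A$. Hiding a good subset
by symmetry is classical~\cite{NemhauserW78,FeigeMV11,Vondrak13}, as is hiding a poor set
under a truncation~\cite{SvitkinaF11,GoemansHIM09}. The bridge does both at once.

Lower bounds for black-box reductions~\cite{ChawlaIL12,PassS14,GergatsouliLT19} show that an
arbitrary algorithm cannot always be made truthful. In particular, \cite{GergatsouliLT19}
treats a single additive agent, and~\cite{PassS14} uses cryptography. These results concern
generic transformations, and do not rule out a mechanism designed for submodular valuations.

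\section{Preliminaries}\label{prelim}

The sets $G_1,\dots,G_k$ are public and partition $U$. Player $i$ privately knows a cost
$c_e\ge0$ for each $e\in G_i$, and $c(S)=\sum_{e\in S}c_e$. A \emph{$\mu$-random} subset
contains each element independently with probability $\mu$.

\paragraph{Valuation functions.}
All valuations are normalized ($v(\emptyset)=0$), monotone and submodular. A \emph{value
query} returns $v(S)$. We write $v(S|T)=v(S\cup T)-v(T)$. Sums of such functions are again
monotone submodular, and so are truncations $\min\{v,\tau\}$.

\paragraph{Mechanism design.}
Given $v$, $B$ and reported costs $c$, a mechanism's allocation rule selects a random set
$S$, and its payment rule pays $p_i$ to player $i$. Let $x_e(c)=\Pr[e\in S]$ and
$u_i(c)=\Ex[p_i-c(S\cap G_i)]$. The mechanism is \emph{truthful in expectation} if reporting
her true costs maximizes each player's expected utility, whatever the others report. It is
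\emph{budget-feasible in expectation} if, in addition, $u_i(c)\ge0$ for all $i$ and
$\sum_i\Ex[p_i]\le B$ on every input. These conditions imply
\begin{equation}\label{spend}
\Ex[p_i]\ge0\quad\text{for all }i,\qquad\text{and}\qquad\Ex[c(S)]\le B.
\end{equation}
A mechanism is \emph{universally budget-feasible} if it is a distribution over deterministic
mechanisms with these properties. It has approximation ratio $\alpha\ge1$ if
$\Ex[v(S)]\ge\optbench/\alpha$ on every input. We say that it \emph{makes $Q$ queries} if its
allocation rule makes at most $Q$ value queries in expectation on every input.

In our lower bounds, all costs lie in $[1,R]$. Fix $v$, $B$, a player $i$, and the costs of
the other players. Let $\overline c$ be the cost vector in which all items of $G_i$ cost $R$,
and define
\[
\rent_i(c):=u_i(c)-u_i(\overline c).
\]
The next lemma is a discrete form of the standard envelope formula~\cite{Myerson81}.

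\begin{lemma}\label{rentlem}
Consider a truthful-in-expectation mechanism, and let $c,c'\in[1,R]^U$ differ only on $G_i$.
\begin{enumerate}[(a),topsep=0.5ex,itemsep=0ex]
\item $\rent_i(c')-\rent_i(c)\ge\sum_{e\in G_i}(c_e-c'_e)x_e(c)$. In particular, lowering
$i$'s costs does not lower her rent, and $0\le\rent_i(c)\le\sum_{e\in G_i}(R-c_e)x_e(c)$.
\item If the mechanism is budget-feasible in expectation, then $\rent_i(c)\le\Ex[p_i]$.
\item Let $M\ge\sum_{e\in G_i}(R-c_e)$ be a positive integer. From one run of the allocation
rule, we can obtain a random number $Y\in[0,M]$ with $0\le\rent_i(c)-\Ex[Y]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A player with costs $c'$ who reports $c$ gets utility
$u_i(c)+\sum_{e\in G_i}(c_e-c'_e)x_e(c)$. This is at most $u_i(c')$, which proves the
inequality in (a). The upper bound on the rent is the case $c'=\overline c$. Part (b) holds
because $u_i(\overline c)\ge0$ and costs are nonnegative.

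For (c), let $c^h=c+\frac hM(\overline c-c)$ and
$y_h=\sum_{e\in G_i}(R-c_e)x_e(c^h)\in[0,M]$ for $h=0,\dots,M$. Applying (a) in both
directions gives $y_h/M\le\rent_i(c^{h-1})-\rent_i(c^h)\le y_{h-1}/M$. Summing over $h$,
\[
\frac1M\sum_{h=1}^My_h\ \le\ \rent_i(c)\ \le\ \frac1M\sum_{h=1}^My_h+1 .
\]
So pick $h\in[M]$ uniformly, run the allocation rule on $c^h$ to get $S$, and output
$Y=\sum_{e\in S\cap G_i}(R-c_e)$.
\end{proof}

\section{A ladder of submodular valuations}\label{ladder}

This section describes the construction behind all our lower bounds. It does not involve
mechanisms. Let $R\ge R_0$ and $\beta\ge1$ be integers, where $R_0$ is a sufficiently large
absolute constant. Let $W$ be a set of $N\ge\beta R^{23}$ items, which we call a
\emph{block}. Define
\[
J=\lceil3\log_{9/8}R\rceil,\qquad s=(J+1)\beta R^2,\qquad\theta=0.49,
\]
and, for $j=0,\dots,J$,
\[
\beta_j=(j+1)\beta,\qquad\kappa_j=(8/9)^{j/2}\sqrt s,\qquad
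\eta_j=\theta^{J-j}\cdot\frac{\beta}{4s}.
\]
We will use the following facts:
\begin{equation}\label{params}
J+1\le\beta_J=\frac{s}{R^2},\qquad\kappa_J^2\le\frac{s}{R^3},\qquad\eta_0N\ge2s.
\end{equation}
The last one says that $N\ge8(J+1)^2\beta R^4\theta^{-J}$. It holds for large $R$ because
$3\ln(1/\theta)/\ln(9/8)<18.2$, so that $\theta^{-J}=O(R^{18.2})$. By a Chernoff bound, an
$\eta_0$-random set $K\sse W$ therefore satisfies
\begin{equation}\label{bigK}
\Pr[\,|K|\ge s\,]\ge1-\eu^{-s/4}\ge0.98 .
\end{equation}

For $K\sse W$, define the \emph{level function} $f_{j,K}$ on subsets of $W$ by
\[
f_{j,K}(S)=\min\bigl\{s,\ |S\sm K|+\psi_j(|S\cap K|)\bigr\},\qquad\text{where}\quad
\psi_j(t)=\min\bigl\{t,\ \beta_j+\kappa_j\sqrt t\bigr\}.
\]
It is monotone submodular, since $\psi_j$ is increasing and concave. A \emph{level-$j$ pair}
is $(f_{j,K},K)$ with $K$ an $\eta_j$-random subset of $W$.

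We have $\psi_0(t)=t$ for $t\le s$. So for every $K$, the function $f_{0,K}$ equals
$f_0(S):=\min\{s,|S|\}$. Thus $s$ items of $K$ are worth $s$ at level $0$, but only
$O(s/R^{3/2})$ at level $J$.

\subsection{Bridging consecutive levels}

\begin{lemma}[Bridge lemma]\label{bridge}
Let $0\le j<J$ and $A\sse C\sse W$. There is a normalized monotone submodular function
$g=g_{j,A,C}$ with the following properties. For $S\sse W$, let $a=|S\cap A|$,
$b=|S\cap(C\sm A)|$ and $z=|S\sm C|$.
\begin{enumerate}[(a),topsep=0.5ex,itemsep=0ex]
\item If $b\le\beta$ or $z\ge s$, then $g(S)=f_{j,A}(S)$.
\item If $a\le b$ or $a+b\le\beta$, then $g(S)=f_{j+1,C}(S)$.
\end{enumerate}
\end{lemma}

The gap between consecutive levels comes from the following function of $a,b\ge0$:
\[
\varphi(a,b)=\begin{cases}\sqrt{a+b}&\text{if }a\le b,\\
(3a+b)/\sqrt{8a}&\text{if }a>b.\end{cases}
\]
Note that $\varphi(a,0)=\sqrt{9a/8}$, so $\kappa_{j+1}\varphi(a,0)=\kappa_j\sqrt a$.

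\begin{claim}\label{phiclaim}
The increments $\varphi(a+1,b)-\varphi(a,b)$ and $\varphi(a,b+1)-\varphi(a,b)$ are
nonnegative, and nonincreasing in each of $a$ and $b$.
\end{claim}

\begin{proof}
The function $\varphi$ is continuous on the closed quadrant, so it suffices to consider
$a,b>0$. For $a<b$, both partial derivatives equal $1/(2\sqrt{a+b})$. For $a>b$,
\[
\varphi_a=\frac{3a-b}{2\sqrt8\,a^{3/2}},\quad\varphi_b=\frac1{\sqrt{8a}},\quad
\varphi_{aa}=\frac{3(b-a)}{4\sqrt8\,a^{5/2}}\le0,\quad
\varphi_{ab}=\frac{-1}{2\sqrt8\,a^{3/2}}\le0,\quad\varphi_{bb}=0 .
\]
On the line $a=b$, both partial derivatives of both pieces equal $1/\sqrt{8a}$. So the
gradient is continuous, positive, and nonincreasing in each coordinate. Integrating it proves
the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bridge}]
Write $\kappa=\kappa_{j+1}$. For $T\sse C$, let
\[
h(T)=\beta_j\cdot\one[T\ne\emptyset]+\beta\cdot\one[T\not\sse A]
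+\kappa\,\varphi(|T\cap A|,|T\sm A|).
\]
Each of the three terms is normalized, monotone and submodular, the last one by
Claim~\ref{phiclaim}. We take the convolution of $h$ with cardinality~\cite{Lovasz83} and
then truncate:
\[
\chi(S)=\min_{T\sse S\cap C}\bigl\{h(T)+|S\cap C|-|T|\bigr\},\qquad
g(S)=\min\{s,\ z+\chi(S)\}.
\]
If $T_1,T_2$ are minimizers for $S_1,S_2$, then using $T_1\cup T_2$ for $S_1\cup S_2$ and
$T_1\cap T_2$ for $S_1\cap S_2$ shows that $\chi$ is submodular. If $S_1\sse S_2$, then using
$T_2\cap S_1$ for $S_1$ shows that $\chi(S_1)\le\chi(S_2)$. Hence $g$ is normalized, monotone
and submodular.

The quantity being minimized is concave in each of $|T\cap A|$ and $|T\sm A|$. So some
minimizer has $|T\cap A|\in\{0,a\}$ and $|T\sm A|\in\{0,b\}$. This gives
$\chi(S)=\min\{\chi_1,\chi_2,\chi_3,\chi_4\}$, where
\begin{equation}\label{corners}
\begin{aligned}
\chi_1&=a+b,&\qquad\chi_2&=\beta_j+\kappa_j\sqrt a+b,\\
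\chi_3&=\beta_{j+1}+\kappa\sqrt b+a,&\chi_4&=\beta_{j+1}+\kappa\,\varphi(a,b).
\end{aligned}
\end{equation}
The formula remains valid when corners coincide: if $a=0$ then $\chi_2\ge\chi_1$, and if
$b=0$ then $\chi_3\ge\chi_1$ and $\chi_4\ge\chi_2$.

\smallskip\noindent\textbf{Part (a).}
If $z\ge s$, both functions equal $s$. If $b\le\beta$, then $\chi_3\ge\chi_1$ and
$\chi_4\ge\beta_j+\beta+\kappa\varphi(a,0)\ge\chi_2$. Therefore
$\chi(S)=\min\{\chi_1,\chi_2\}=b+\psi_j(a)$, as required.

\smallskip\noindent\textbf{Part (b).}
We must show that $\chi(S)=\psi_{j+1}(a+b)$. If $a+b\le\beta$, both sides equal $a+b$. So
suppose $a\le b$. Then $\min\{\chi_1,\chi_4\}=\psi_{j+1}(a+b)$, and it suffices to show that
neither $\chi_2$ nor $\chi_3$ is smaller than this.

If $\chi_2<\chi_1$, then $a>\beta+\kappa\sqrt a$. Since $b\ge a$, also
$b>\beta+\kappa\sqrt b$. Hence
$\chi_4\le\beta_j+\kappa\sqrt a+(\beta+\kappa\sqrt b)\le\chi_2$.

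If $\chi_3<\chi_1$, then $\kappa<\sqrt b$. Hence
$\kappa(\sqrt{a+b}-\sqrt b)\le\kappa a/(2\sqrt b)\le a$, which says that $\chi_4\le\chi_3$.
\end{proof}

\subsection{Climbing the ladder}

Fix $0\le j<J$. Let $C$ be an $\eta_{j+1}$-random subset of $W$, let $A$ be a $\theta$-random
subset of $C$, and let $g=g_{j,A,C}$. Note that $A$ is an $\eta_j$-random subset of $W$. We
consider two \emph{comparisons}:
\[
\text{lower: }\ (f_{j,A},A)\ \text{ versus }\ (g,A);\qquad\qquad
\text{upper: }\ (f_{j+1,C},C)\ \text{ versus }\ (g,C).
\]
Each compares a level pair $(f,K)$ with a pair $(g,K)$ that has the same \emph{known set}
$K$.

\begin{lemma}\label{hidden}
For each comparison there is a number $\mu$ such that, conditioned on $K$, the bridge is
distributed as a function $g^X$ determined by $K$ and a $\mu$-random set $X\sse W$. Moreover,
from $K$ and any $S\sse W$ one can efficiently compute a set $S'\sse W$ such that:
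\begin{enumerate}[(a),topsep=0.5ex,itemsep=0ex]
\item for every $X$, if $g^X(S)\ne f(S)$ then $|S'\cap X|-\mu|S'|>\beta/100$;
\item $\Pr_X[g^X(S)\ne f(S)]\le\eu^{-\beta/5000}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the upper comparison $K=C$. Take $\mu=\theta$, $A=C\cap X$ and $S'=S\cap C$. By
Lemma~\ref{bridge}(b), a disagreement requires $|S'|>\beta$ and
$|S'\cap X|>|S'|/2=\mu|S'|+|S'|/100$. This proves (a). By Hoeffding's inequality, the latter
event has probability at most $\eu^{-2|S'|/10^4}$, which proves (b).

In the lower comparison $K=A$. Given $A$, each item outside $A$ lies in $C$ independently
with probability $\mu=(\eta_{j+1}-\eta_j)/(1-\eta_j)\le\eta_{j+1}\le\beta/(4s)$. So we may
take $C=A\cup X$. Let $S'$ consist of the first $\min\{|S\sm A|,\,s+\beta\}$ items of
$S\sm A$ in a fixed order. Then $\mu|S'|\le\beta/2$. By Lemma~\ref{bridge}(a), a disagreement
requires $b>\beta$ and $z<s$. In that case $|S'\cap X|>\beta$: if $S'=S\sm A$ then
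$|S'\cap X|=b$, and otherwise $|S'\cap X|\ge s+\beta-z$. This proves (a). By a Chernoff
bound, $\Pr[|S'\cap X|>\beta]\le\eu^{-\beta/6}$, which proves (b).
\end{proof}

\begin{definition}
A \emph{test} is a randomized procedure $Y(f,K)$ that receives a level function or bridge $f$
and a set $K\sse W$, and outputs a number. It is \emph{blind} if, in each of the $2J$
comparisons, its expected outputs on the two random pairs differ by at most $1$.
\end{definition}

\begin{lemma}\label{blindlem}
Suppose that a test has output in $[0,M]$ and accesses $f$ only through value queries, making
at most $Q$ of them in expectation. If $MQ\le\eu^{\beta/5000}$, then the test is blind.
\end{lemma}

\begin{proof}
Fix a comparison, and run the test on $(f,K)$ and $(g^X,K)$ with the same random choices. The
queries of the first run are independent of $X$. The two runs coincide unless $f$ and $g^X$
disagree on one of these queries. By Lemma~\ref{hidden}(b), this has probability at most
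$Q\eu^{-\beta/5000}\le1/M$.
\end{proof}

\begin{lemma}[Ladder lemma]\label{climb}
Let $\Lambda(f,K)$ be a real number defined for all level functions and bridges $f$ and all
$K\sse W$, and suppose that it is nondecreasing in $K$. Suppose also that some blind test $Y$
satisfies $0\le\Lambda(f,K)-\Ex[Y(f,K)]\le1$ for all such $f$ and $K$. Let $\Lambda_j$ be the
expectation of $\Lambda$ on a level-$j$ pair. Then $\Lambda_J\ge\Lambda_0-4J$.
\end{lemma}

\begin{proof}
In each comparison, the two expectations of $\Lambda$ differ by at most $2$. So for every
$j<J$,
\[
\Lambda_j\ \le\ \Ex[\Lambda(g,A)]+2\ \le\ \Ex[\Lambda(g,C)]+2\ \le\ \Lambda_{j+1}+4.\qedhere
\]
\end{proof}

\section{Impossibility result for budget-feasible mechanisms}\label{impos}

\begin{theorem}\label{mainthm}
Let $R\ge R_0$, $k\ge2$, $m$ and $Q$ be integers with
$Q\ge m\ge R^{24}\lceil15000\ln Q\rceil\ge1$. Consider instances with $k$ players who own $m$
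items each, a monotone submodular valuation, and additive costs in $[1,R]$. Every
budget-feasible-in-expectation mechanism for these instances that makes $Q$ queries has
approximation ratio greater than $R/60$ with respect to $\optbench$.
\end{theorem}

Taking $R$ as large as the hypothesis allows gives Theorem~\ref{introthm}(a).

\paragraph{The hard distribution.}
Fix $R$, $\beta$ and $N$ as in Section~\ref{ladder}, and let $B=2ks$. Each player owns $R$
blocks of $N$ items. Each block carries a function, and $v$ is the sum of these $kR$
functions. There are three kinds of blocks.
\begin{itemize}[topsep=0.5ex,itemsep=0ex]
\item An \emph{idle} block has function $f_0$, and all its items cost $R$.
\item A \emph{good} block has function $f_0$. The items of an $\eta_0$-random set $K$ cost
$2$, and the rest cost $R$.
\item A \emph{decoy} has function $f_{J,K}$ for an $\eta_J$-random set $K$. The items of $K$
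cost $1$, and the rest cost $R$.
\end{itemize}
A player is in state $\Dc_\ell$, for $0\le\ell\le R$, if her first $\ell$ blocks are decoys
and the others are idle. She is in state $\Hc_\ell$, for $\ell\in[R]$, if her first $\ell-1$
blocks are decoys, block $\ell$ is good, and the others are idle. In the hard distribution,
each player is in state $\Dc_R$ with probability $\frac12$, and in each state $\Hc_\ell$ with
probability $\frac1{2R}$. All random choices are independent.

\paragraph{The tests.}
Fix a mechanism. For a player $i$, an index $\ell\in[R]$ and a pair $(f,K)$, form a random
instance as follows. Draw the other players from the hard distribution. Make the blocks of
$i$ before $\ell$ decoys, and those after $\ell$ idle. Give block $\ell$ the function $f$,
with cost $1$ on $K$ and cost $R$ elsewhere.

Let $\Lambda^{i,\ell}(f,K)$ be the expected rent of $i$ in this instance. It is nondecreasing
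in $K$ by Lemma~\ref{rentlem}(a). Let $Y^{i,\ell}(f,K)$ be the test that draws the instance
and applies Lemma~\ref{rentlem}(c) with $M=R^2N$. Then
$0\le\Lambda^{i,\ell}(f,K)-\Ex[Y^{i,\ell}(f,K)]\le1$.

We state two lemmas, deduce the theorem from them, and then prove the lemmas. Expectations
are over the hard distribution and the random choices of the mechanism.

\begin{lemma}\label{benchlem}
$\Ex[\optbench]\ge0.12\,ks$.
\end{lemma}

\begin{lemma}\label{valuelem}
If the mechanism is budget-feasible in expectation and all the tests $Y^{i,\ell}$ are blind,
then its output $S$ satisfies $\Ex[v(S)]\le7ks/R-k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $\beta=\lceil15000\ln Q\rceil$ and $N=\beta R^{23}$. Then $RN\le m$. We give each player
$m-RN$ further items of value $0$ and cost $R$, which play no role. Each test runs the
allocation rule once, and answers a query to $v$ with one query to $f$. Its output is at most
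$M=R^2N\le Q^2$, and $Q^3\le\eu^{\beta/5000}$. So all tests are blind by
Lemma~\ref{blindlem}. If the ratio were at most $R/60$, then Lemma~\ref{benchlem} would give
$\Ex[v(S)]\ge7.2\,ks/R$, contradicting Lemma~\ref{valuelem}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{benchlem}]
Let $Z$ be the number of players who have a good block with $|K|\ge s$. Buying $s$ items of
$K$ from each of them costs $2sZ\le B$. After any one player is removed, the remaining value
is at least $s\max\{Z-1,0\}\ge sZ(Z-1)/k$. By~\eqref{bigK}, $Z$ is binomial with success
probability at least $0.49$. So $\Ex[\optbench]\ge0.49^2(k-1)s\ge0.12\,ks$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{valuelem}]
Every item has value at most $1$. By subadditivity, we may bound separately the value of the
purchased items of cost $2$, of cost $R$, and of cost $1$.

\smallskip\noindent\textbf{Items of cost $2$.}
Fix a player $i$, and draw the others from the hard distribution. Let $\rho_\ell$ be the
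expected rent of $i$ in state $\Dc_\ell$; note that $\rho_0=0$. Let $t_\ell$ be the expected
number of cost-$2$ items bought from $i$ in state $\Hc_\ell$.

Start from state $\Dc_{\ell-1}$, and pick an $\eta_0$-random set $K$ in block $\ell$. Lower
the cost of the items of $K$ from $R$ to $2$. This produces state $\Hc_\ell$ and does not
lower the rent. Now lower their cost from $2$ to $1$. By Lemma~\ref{rentlem}(a), this raises
the expected rent by at least $t_\ell$. The valuation has not changed, and block $\ell$ now
holds a level-$0$ pair. So $\Lambda_0^{i,\ell}\ge\rho_{\ell-1}+t_\ell$. Also,
$\Lambda_J^{i,\ell}=\rho_\ell$ by definition. Lemma~\ref{climb} now gives
\[
\rho_\ell\ \ge\ \rho_{\ell-1}+t_\ell-4J\qquad\text{for all }\ell\in[R].
\]
Summing, $\sum_\ell t_\ell\le\rho_R+4JR$. State $\Dc_R$ has probability $\frac12$, so
Lemma~\ref{rentlem}(b) and~\eqref{spend} give $\rho_R\le2\Ex[p_i]$. The expected number of
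cost-$2$ items bought from $i$ is therefore
\[
\frac1{2R}\sum_{\ell=1}^Rt_\ell\ \le\ \frac{\Ex[p_i]}R+2J .
\]
Over all players, this is at most $B/R+2Jk=2ks/R+2Jk$.

\smallskip\noindent\textbf{Items of cost $R$.}
By~\eqref{spend}, at most $B/R=2ks/R$ of these are bought in expectation.

\smallskip\noindent\textbf{Items of cost $1$.}
Suppose that $t$ of these are bought. They lie in the sets $K$ of at most $kR$ decoys. By
Cauchy--Schwarz, their value is at most $kR\beta_J+\kappa_J\sqrt{kRt}$. We have
$\Ex[t]\le B=2ks$. So by Jensen's inequality and~\eqref{params}, their expected value is at
most $(1+\sqrt2)ks/R$.

\smallskip
In total, $\Ex[v(S)]\le(5+\sqrt2)ks/R+2Jk$. The lemma follows, since
$2J+1\le2s/R^2\le s/(2R)$.
\end{proof}

\begin{remark}[Large markets]\label{large}
Every item costs at most $R\le B$, so the hard instances satisfy the no-overbidding assumption
of~\cite{NPS}. Also $\optalg\ge k$, since the buyer can afford one item of value $1$ from each
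player. If $k\ge m/\ve$, then every hard instance has $v(G_i)\le m\le\ve\cdot\optalg$ and
$c(G_i)\le Rm\le\ve B$ for all $i$. So Theorem~\ref{mainthm} holds under both of the usual
large-market assumptions.
\end{remark}

\section{Dropping the oracle assumption}\label{circuits}

We now suppose that the mechanism receives a Boolean circuit that computes a rational-valued
valuation, which is promised to be monotone submodular. The mechanism may inspect the circuit
and may treat different circuits for the same function differently. It must be
budget-feasible in expectation for each fixed valid circuit.

An \emph{indistinguishability obfuscator}~\cite{Barak12} is a randomized polytime algorithm
that maps a circuit and a security parameter $1^\lambda$ to an equivalent circuit. Its
guarantee is that, for any two equivalent circuits of the same size $\mathrm{poly}(\lambda)$,
no family of $\mathrm{poly}(\lambda)$-size circuits distinguishes their obfuscations with
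non-negligible advantage. Jain, Lin and Sahai~\cite{JainLS21} construct such an obfuscator
from well-studied assumptions.

\begin{theorem}\label{circuitthm}
Assume that an indistinguishability obfuscator exists. Consider two-player instances with
additive costs and a monotone submodular valuation given as a circuit. If some
budget-feasible-in-expectation mechanism has a polytime allocation rule and approximation
ratio at most $n^{1/200}$ for all large $n$, then $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

We need random sets that can be recovered from any set correlated with them. The next lemma
is a variant of list decoding for concatenated Reed--Solomon codes. We prove it in
Appendix~\ref{append-decode}.

\begin{lemma}\label{decode}
Let $\mu\in[0,1]$, $\ve\in(0,1)$, let $\lambda$ be a positive integer, and let $q$ be an odd
prime with $q>81\lambda\ve^{-4}\ln^2q$. For each $e\in\F_q^2$, let $I_e\sse\F_q$ be a cyclic
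interval with $\bigl||I_e|-\mu q\bigr|\le1$. For a polynomial $P$ over $\F_q$, let
\[
X_P=\{(x,y)\in\F_q^2:\ yP(x)\in I_{(x,y)}\}.
\]
Given the intervals and $S'\sse\F_q^2$, we can deterministically compute in time
$\mathrm{poly}(q)$ a list that contains every $P$ of degree less than $\lambda$ with
$|S'\cap X_P|-\mu|S'|>\ve q^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{circuitthm}]
We give a randomized polytime algorithm that distinguishes unsatisfiable formulas from
formulas with exactly one satisfying assignment. By Valiant and Vazirani~\cite{ValiantV86},
this gives $\mathsf{NP}\sse\mathsf{BPP}$, and hence $\mathsf{NP}=\mathsf{RP}$.

Let $\Phi$ be a formula of length $\lambda$, which we may assume is large. Set $R=\lambda$,
and choose a prime $q\in[R^{94},2R^{94}]$. Use the construction of Section~\ref{impos} with
$k=2$, $W=\F_q^2$, $N=q^2$ and $\beta=\lfloor N/R^{23}\rfloor$. Then $n=2RN\le8R^{189}$, so
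the mechanism has ratio at most $R/60$. With $\ve=1/(200R^{23})$, we have
$\beta/100\ge\ve q^2$, and $q$ satisfies the hypothesis of Lemma~\ref{decode}.

\smallskip\noindent\textbf{Rounding.}
Replace each level function or bridge $f$ by
\[
\widehat f(S)=\frac{\lfloor Lf(S)\rfloor+|S|(2N-|S|)}{L},\qquad\text{where }L=RN^2 .
\]
Both terms of the numerator are monotone. The second differences
$F(S+e+e')-F(S+e)-F(S+e')+F(S)$ of the first term are less than $2$, and those of the second
term equal $-2$. So $\widehat f$ is normalized, monotone and submodular. Also
$f\le\widehat f\le f+1/R$, and $f(S)=g(S)$ implies $\widehat f(S)=\widehat g(S)$.

By~\eqref{corners} and the definition of $\psi_j$, each value $f(S)$ is a minimum of numbers
of the form integer $+\sqrt{\text{rational}}$. So $\widehat f$ is computed exactly by a
$\mathrm{poly}(\lambda)$-size circuit that contains the sets defining $f$. For $f_0$ we use
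one fixed circuit. We pad these circuits, and the circuits $\Gamma$ defined below, to a common
size. Each block function is presented by an independent obfuscation of its circuit, and $v$
by a circuit that adds the results.

\smallskip\noindent\textbf{Some test is not blind.}
Define $\Lambda^{i,\ell}$ and $Y^{i,\ell}$ as in Section~\ref{impos}, now also averaging over
the obfuscations. Each use of Lemma~\ref{rentlem} in that section changes only the costs. So
it is valid for every fixed circuit, and hence on average. Rounding does not lower
$\optbench$, and it raises the value of any set by at most $kR\cdot\frac1R=k$. Thus
Lemma~\ref{benchlem} still holds, and Lemma~\ref{valuelem} holds with the bound $7ks/R$. Since
the ratio is at most $R/60$, some test $Y^{i,\ell}$ is not blind.

\smallskip\noindent\textbf{Embedding the formula.}
Fix a comparison, with $\mu$ as in Lemma~\ref{hidden}, and draw its level pair $(f,K)$. Draw
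independent intervals $I_e$ with uniformly random positions, and with lengths in
$\{\lfloor\mu q\rfloor,\lceil\mu q\rceil\}$ of mean $\mu q$. For every fixed $P$, the set
$X_P$ is then $\mu$-random and independent of $K$. Identify each assignment for $\Phi$ with
the polynomial of degree less than $\lambda$ that has the assignment as its coefficients. Let
$\Gamma$ be the following circuit.
\begin{quote}
On input $S$, compute $S'$ as in Lemma~\ref{hidden}, and then the list of
Lemma~\ref{decode}. If some $P$ on the list is a satisfying assignment of $\Phi$, output
$\widehat{g^{X_P}}(S)$. Otherwise, output $\widehat f(S)$.
\end{quote}
If $\Phi$ is unsatisfiable, then $\Gamma$ computes $\widehat f$. If $\Phi$ has a unique
satisfying assignment $P$, then $\Gamma$ computes $\widehat{g^{X_P}}$ on \emph{every} input.
Indeed, if $P$ is not on the list, then $|S'\cap X_P|-\mu|S'|\le\ve q^2\le\beta/100$, and so
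$g^{X_P}(S)=f(S)$ by Lemma~\ref{hidden}(a).

\smallskip\noindent\textbf{The algorithm.}
For each of the $2R$ tests and each of the $2J$ comparisons, consider two numbers. The first
is the expected output of the test on the level pair $(f,K)$. The second is its expected
output when block $\ell$ is presented by an obfuscation of $\Gamma$ instead. Outputs are
polynomially bounded, and both experiments can be sampled in polynomial time up to
exponentially small error. So with high probability we can estimate all these numbers within
$0.1$. We accept if some two corresponding estimates differ by more than $0.5$.

By the guarantee of the obfuscator, replacing $\Gamma$ by an equivalent circuit of the same
size changes the second number negligibly, and so by at most $0.1$. If $\Phi$ is
unsatisfiable, all corresponding estimates therefore differ by at most $0.3$. If $\Phi$ is
uniquely satisfiable, the second number is within $0.1$ of the expected output on the pair
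$(g,K)$. Some test is not blind, so some two corresponding estimates differ by more than
$0.7$.
\end{proof}

\section{Mechanisms that use only value queries}\label{upper}

We now prove the upper bounds in Theorem~\ref{introthm}. The first mechanism adapts the
sequential mechanism of~\cite[Section 6]{NPS} in two ways. We truncate the valuation, which
removes the additive loss in their guarantee. We also restrict each player to $O(\log n)$
items, so that her best choice can be found by enumeration.

Assume that $n\ge2$, and let $r=\bigl\lceil m/\lceil\log_2n\rceil\bigr\rceil$. Before reading
the bids, split each $G_i$ into sets $G_i^1,\dots,G_i^r$ of size at most
$\lceil\log_2n\rceil$.

\paragraph{Mechanism \textsc{Submod-Value}.}
\begin{enumerate}[topsep=0.5ex,itemsep=0ex]
\item Assign each player independently and uniformly to $\Nc_1$ or $\Nc_2$. Let $U_1,U_2$ be
the corresponding sets of items, and let $V_j^*=\max\{v(S):S\sse U_j,\ c(S)\le B\}$. Use the
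algorithm of~\cite{Sviridenko04} on $U_1$ to compute $\tau$ with
$(1-1/\eu)V_1^*\le3\tau\le V_1^*$. If $\tau=0$, buy nothing. Otherwise run step 2 or step 3,
each with probability $\frac12$.
\item Find the first player in $\Nc_2$, if any, who has an item $e$ with $v(\{e\})\ge\tau$ and
$c_e\le B$. Buy her cheapest such item and pay her $B$.
\item Pick $h\in[r]$ uniformly. Let $\overline v=\min\{v,\tau\}$ and $T=\emptyset$. For each
$i\in\Nc_2$ in order, find $S_i\sse G_i^h$ that maximizes
$\frac B\tau\,\overline v(S_i|T)-c(S_i)$. Pay $\frac B\tau\,\overline v(S_i|T)$ to $i$, and add
$S_i$ to $T$. At the end, buy $T$.
\end{enumerate}

\begin{theorem}\label{upperthm}
\textsc{Submod-Value} is universally budget-feasible for arbitrary nonnegative additive costs,
runs in polynomial time with value queries, and has approximation ratio at most $608\,r$.
\end{theorem}

\begin{proof}
Each maximization in step 3 ranges over at most $2n$ sets. Fix the random choices. Players in
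$\Nc_1$ sell nothing and are paid nothing. Each player in $\Nc_2$ receives her best option
from a menu that does not depend on her bid and that allows her to sell nothing. This gives
truthfulness and individual rationality. The payments in step 3 total
$\frac B\tau\overline v(T)\le B$.

By~\cite[Corollary 4.3]{NPS}, which applies to all subadditive valuations, the event
$V_2^*\ge V_1^*\ge\optbench/4$ has probability at least $\frac14$. Assume that it occurs and
that $\optbench>0$. Some set in $U_2$ then has cost at most $B$ and value at least $3\tau$.
Order its items and split it into three parts: the longest prefix of cost at most $B/2$, the
next item, and the rest. The third part also costs at most $B/2$, and some part has value at
least $\tau$. If it is the single item, then step 2 obtains value at least $\tau$.

Otherwise there is $O\sse U_2$ with $\overline v(O)=\tau$ and $c(O)\le B/2$. Consider step 3.
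Let $O_i^h=O\cap G_i^h$ and $O^h=\bigcup_iO_i^h$. Let $T_i$ be the set held just before $i$ is
processed, and let $T$ be the final set. By the choice of $S_i$ and submodularity,
\[
\overline v(S_i|T_i)\ \ge\ \overline v(O_i^h|T_i)-\tfrac\tau B\,c(O_i^h)
\ \ge\ \overline v(O_i^h|T)-\tfrac\tau B\,c(O_i^h).
\]
Summing over $i\in\Nc_2$ gives
$\overline v(T)\ge\overline v(O^h)-\overline v(T)-\frac\tau Bc(O^h)$. Averaging over $h$ gives
$2\Ex[\overline v(T)]\ge\frac1r\bigl(\overline v(O)-\frac\tau Bc(O)\bigr)\ge\frac\tau{2r}$.

So in either case, one of the two steps obtains expected value at least $\tau/(4r)$. The
overall expected value is at least
$\frac14\cdot\frac12\cdot\frac1{4r}\cdot\frac{1-1/\eu}{12}\cdot\optbench\ge\optbench/(608r)$.
\end{proof}

\begin{theorem}\label{flatthm}
Let all costs lie in $[1,R]$, where $R\le B$ is an integer. Choose up to $\lfloor B/R\rfloor$
items greedily by marginal value, and pay $R$ for each. This mechanism is budget-feasible and
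obtains value at least $\optalg/(3.2R)$.
\end{theorem}

\begin{proof}
The mechanism ignores the bids, covers every cost, and pays at most $B$. An affordable set has
at most $B\le2R\lfloor B/R\rfloor$ items, so it splits into $2R$ sets of size at most
$\lfloor B/R\rfloor$. One of them has value at least $\optalg/(2R)$. The greedy algorithm
obtains a $1-1/\eu$ fraction of this~\cite{NemhauserWF78}.
\end{proof}

\section{Lower bounds without a budget}\label{beyond}

In this section the ground set is a single block $W$ with $n=N$ items. We assume that
$R\ge R_0$ and $Q\ge n\ge\beta R^{23}$, where $\beta=\lceil15000\ln Q\rceil\ge1$. For
polynomial $Q$, this allows $R=\Omega((n/\log n)^{1/23})$.

\subsection{Welfare maximization}

Suppose the goal is to maximize $v(S)-c(S)$, and let $O$ be an optimal set. The VCG mechanism
solves this problem exactly, but not efficiently. Polytime algorithms obtain welfare at least
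$\max\{0,(1-1/\eu)v(O)-c(O)\}$~\cite{SviridenkoVW17,HarshawFWK19}, and so do polytime truthful
mechanisms for single-item players~\cite{DengKMPVZ24}. When $c(O)=v(O)/2$, this guarantee
exceeds $0.13\,v(O)$.

\begin{theorem}\label{welfarethm}
Consider one player with additive costs on $n$ items. Suppose that a truthful-in-expectation
mechanism makes $Q$ queries and has nonnegative expected welfare on every input. Then on some
input with $c(O)=v(O)/2>0$, its expected welfare is at most $5v(O)/R$.
\end{theorem}

\begin{proof}
Let $\Lambda(f,K)$ be the player's rent when $v=4f$, the items of $K$ cost $1$, and the others
cost $R$. By Lemma~\ref{rentlem} with $M=Rn\le Q^2$, and by Lemma~\ref{blindlem}, $\Lambda$
satisfies the hypotheses of Lemma~\ref{climb}. Note that an item of cost $R\ge4$ never
increases welfare.

Consider the instance given by $(f_{J,K},K)$, and let $t$ be the expected number of items
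bought from $K$. Nonnegative welfare and Jensen's inequality give
$t\le4\beta_J+4\kappa_J\sqrt t$. Hence $t\le\max\{8\beta_J,64\kappa_J^2\}\le8s/R^2$, and by
Lemma~\ref{rentlem}(a) the rent is at most $Rt\le8s/R$. So Lemma~\ref{climb} gives
$\Lambda_0\le8s/R+4J\le9s/R$. Rents are nonnegative, so by~\eqref{bigK} there is a set $K$
with $|K|\ge s$ and $\Lambda(f_0,K)\le10s/R$.

Now let $v=4f_0$, with cost $2$ on this $K$ and cost $R$ elsewhere. By Lemma~\ref{rentlem}(a),
the expected number of items bought from $K$ is at most $\Lambda(f_0,K)$. Each adds at most
$2$ to the welfare, so the expected welfare is at most $20s/R$. An optimal set consists of $s$
items of $K$, and has value $4s$ and cost $2s$.
\end{proof}

\subsection{Monotone algorithms and relaxations}

For $K\sse W$, let $\opt(f,K)=\max\{f(S):S\sse K,\ |S|\le s\}$.

\begin{theorem}\label{monothm}
Suppose that, for every monotone submodular $f$, the quantity $\Lambda(f,K)$ is nondecreasing
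in $K$ and satisfies $\opt(f,K)/\alpha\le\Lambda(f,K)\le\opt(f,K)$. Suppose also that with $Q$
value queries one can produce a random number in $[0,f(W)]$ whose expectation lies between
$\Lambda(f,K)-\max_ef(\{e\})$ and $\Lambda(f,K)$. Then $\alpha\ge R^{3/2}/2$.
\end{theorem}

\begin{proof}
Level functions and bridges have singleton values $1$, and $f(W)\le s\le Q$. So
Lemmas~\ref{blindlem} and~\ref{climb} apply. Together with~\eqref{params} and~\eqref{bigK},
they give
\[
\frac{0.98\,s}\alpha\ \le\ \Lambda_0\ \le\ \psi_J(s)+4J\ \le\ \frac s{R^{3/2}}+\frac{5s}{R^2}
\ \le\ \frac{1.5\,s}{R^{3/2}}.\qedhere
\]
\end{proof}

For polynomial $Q$, the bound is $\alpha=\Omega((n/\log n)^{3/46})$. One may take $\Lambda$ to
be the expected value obtained by an algorithm, provided that this value is monotone in the
set of available items. One may also take any relaxation
\[
\max\Bigl\{H_f(x):\ 0\le x\le\one_K,\ \textstyle\sum_ex_e\le s\Bigr\}
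\]
whose optimum lies between $\opt(f,K)$ and $\alpha\cdot\opt(f,K)$, and let $\Lambda$ be that
optimum divided by $\alpha$. This is automatically monotone in $K$. So if the relaxation can
be solved with polynomially many value queries, even up to an additive error of one item's
value, then its gap $\alpha$ is polynomial. Concave programs with a constant gap are known for
coverage functions and matroid-rank sums~\cite{DughmiRY11}. The theorem shows that they have
no efficiently solvable counterpart for general submodular functions in the value-oracle
model.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}

\bibitem{AmanatidisKS19} G. Amanatidis, P. Kleer, and G. Sch\"afer. Budget-feasible mechanism
design for non-monotone submodular objectives: Offline and online. In \emph{EC}, 2019.

\bibitem{Anagnostides26} I. Anagnostides, K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas, and
W. Zheng. From compensation design to budget-feasible mechanisms: A constant approximation for
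subadditive valuations. arXiv:2608.04337, 2026.

\bibitem{AnariGN14} N. Anari, G. Goel, and A. Nikzad. Mechanism design for crowdsourcing: An
optimal $1-1/e$ competitive budget-feasible mechanism for large markets. In \emph{FOCS}, 2014.

\bibitem{BalkanskiGGST22} E. Balkanski, P. Garimidi, V. Gkatzelis, D. Schoepflin, and X. Tan.
Deterministic budget-feasible clock auctions. In \emph{SODA}, 2022.

\bibitem{Barak12} B. Barak, O. Goldreich, R. Impagliazzo, S. Rudich, A. Sahai, S. Vadhan, and
K. Yang. On the (im)possibility of obfuscating programs. \emph{J. ACM}, 59(2), 2012.

\bibitem{BeiCGL12} X. Bei, N. Chen, N. Gravin, and P. Lu. Budget feasible mechanism design:
From prior-free to Bayesian. In \emph{STOC}, 2012.

\bibitem{ChanC14} H. Chan and J. Chen. Truthful multi-unit procurements with budgets. In
\emph{WINE}, 2014.

\bibitem{ChawlaIL12} S. Chawla, N. Immorlica, and B. Lucier. On the limits of black-box
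reductions in mechanism design. In \emph{STOC}, 2012.

\bibitem{ChenGL11} N. Chen, N. Gravin, and P. Lu. On the approximability of budget feasible
mechanisms. In \emph{SODA}, 2011.

\bibitem{DengKMPVZ24} Y. Deng, A. Karbasi, V. Mirrokni, R. Paes Leme, G. Velegkas, and S. Zuo.
Procurement auctions via approximately optimal submodular optimization. arXiv:2411.13513,
2024.

\bibitem{Dobzinski11} S. Dobzinski. An impossibility result for truthful combinatorial
auctions with submodular valuations. In \emph{STOC}, 2011.

\bibitem{DobzinskiPS11} S. Dobzinski, C. Papadimitriou, and Y. Singer. Mechanisms for
complement-free procurement. In \emph{EC}, 2011.

\bibitem{DobzinskiV12} S. Dobzinski and J. Vondr\'ak. From query complexity to computational
complexity. In \emph{STOC}, 2012.

\bibitem{DughmiRY11} S. Dughmi, T. Roughgarden, and Q. Yan. From convex optimization to
randomized mechanisms: Toward optimal combinatorial auctions. In \emph{STOC}, 2011.

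\bibitem{DughmiV11} S. Dughmi and J. Vondr\'ak. Limitations of randomized mechanisms for
combinatorial auctions. In \emph{FOCS}, 2011.

\bibitem{FeigeMV11} U. Feige, V. Mirrokni, and J. Vondr\'ak. Maximizing non-monotone
submodular functions. \emph{SIAM J. Comput.}, 40(4), 2011.

\bibitem{GergatsouliLT19} E. Gergatsouli, B. Lucier, and C. Tzamos. The complexity of
black-box mechanism design with priors. In \emph{EC}, 2019.

\bibitem{GoemansHIM09} M. Goemans, N. Harvey, S. Iwata, and V. Mirrokni. Approximating
submodular functions everywhere. In \emph{SODA}, 2009.

\bibitem{GuruswamiS99} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and
algebraic-geometry codes. \emph{IEEE Trans. Inf. Theory}, 45(6), 1999.

\bibitem{HarshawFWK19} C. Harshaw, M. Feldman, J. Ward, and A. Karbasi. Submodular
maximization beyond non-negativity: Guarantees, fast algorithms, and applications. In
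\emph{ICML}, 2019.

\bibitem{Improved26} Improved budget-feasible mechanisms for submodular valuations: Beating 4
deterministically in linear time. arXiv:2612.47310, 2026.

\bibitem{JainLS21} A. Jain, H. Lin, and A. Sahai. Indistinguishability obfuscation from
well-founded assumptions. In \emph{STOC}, 2021.

\bibitem{Lovasz83} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical
Programming: The State of the Art}. Springer, 1983.

\bibitem{Myerson81} R. Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 6(1), 1981.

\bibitem{NemhauserW78} G. Nemhauser and L. Wolsey. Best algorithms for approximating the
maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.

\bibitem{NemhauserWF78} G. Nemhauser, L. Wolsey, and M. Fisher. An analysis of approximations
for maximizing submodular set functions I. \emph{Math. Program.}, 14, 1978.

\bibitem{NPS} R. Neogi, K. Pashkovich, and C. Swamy. Multidimensional budget-feasible
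mechanism design. arXiv:2508.09367, 2025.

\bibitem{NPSloglog} R. Neogi, K. Pashkovich, and C. Swamy. An $O(\log\log n)$-approximate
budget feasible mechanism for subadditive valuations. arXiv:2506.04665, 2025.

\bibitem{PassS14} R. Pass and K. Seth. On the impossibility of black-box transformations in
mechanism design. In \emph{SAGT}, 2014.

\bibitem{Singer10} Y. Singer. Budget feasible mechanisms. In \emph{FOCS}, 2010.

\bibitem{Sviridenko04} M. Sviridenko. A note on maximizing a submodular set function subject
to a knapsack constraint. \emph{Oper. Res. Lett.}, 32(1), 2004.

\bibitem{SviridenkoVW17} M. Sviridenko, J. Vondr\'ak, and J. Ward. Optimal approximation for
submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.},
42(4), 2017.

\bibitem{SvitkinaF11} Z. Svitkina and L. Fleischer. Submodular approximation: Sampling-based
algorithms and lower bounds. \emph{SIAM J. Comput.}, 40(6), 2011.

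\bibitem{ValiantV86} L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions.
\emph{Theoret. Comput. Sci.}, 47, 1986.

\bibitem{Vondrak13} J. Vondr\'ak. Symmetry and approximability of submodular maximization
problems. \emph{SIAM J. Comput.}, 42(1), 2013.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{decode}}\label{append-decode}

We use the following theorem of Guruswami and Sudan~\cite{GuruswamiS99}. Given a set
$\Pi\sse\F_q^2$, one can find, deterministically and in time $\mathrm{poly}(q)$, all
polynomials of degree at most $\lambda$ whose graph contains more than $\sqrt{\lambda|\Pi|}$
points of $\Pi$.

For $x,u\in\F_q$, define
\[
\Delta(x,u)=\sum_{y:(x,y)\in S'}\Bigl(\one[yu\in I_{(x,y)}]-\frac{|I_{(x,y)}|}q\Bigr),
\qquad\text{and let}\quad\Pi=\{(x,u):\Delta(x,u)\ge\ve q/3\}.
\]
We show that $\Pi$ is small, and that every polynomial we are looking for passes through many
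of its points.

Let $\omega=\exp(2\pi\sqrt{-1}/q)$. For a cyclic interval $I$, we have the Fourier expansion
\[
\one[t\in I]-\frac{|I|}q=\sum_{0<|\zeta|<q/2}\widehat I(\zeta)\,\omega^{\zeta t},\qquad
\text{where}\quad|\widehat I(\zeta)|\le\frac1{q\,|\sin(\pi\zeta/q)|}\le\frac1{2|\zeta|}.
\]
Fix $x$ and $\zeta\ne0$. The functions $u\mapsto\omega^{\zeta yu}$, for $y\in\F_q$, are
orthogonal and have Euclidean norm $\sqrt q$. So the contribution of $\zeta$ to the vector
$\Delta(x,\cdot)$ has norm at most $q/(2|\zeta|)$. By the triangle inequality,
\[
\|\Delta(x,\cdot)\|_2\ \le\ q\sum_{\zeta=1}^{(q-1)/2}\frac1\zeta\ \le\ q\ln q .
\]
Each $x$ therefore contributes at most $9\ve^{-2}\ln^2q$ points to $\Pi$, and
$|\Pi|\le9q\ve^{-2}\ln^2q$.

Now suppose that $|S'\cap X_P|-\mu|S'|>\ve q^2$. Since $|I_e|/q\le\mu+1/q$ and $q\ge3/\ve$,
\[
\sum_x\Delta(x,P(x))\ =\ |S'\cap X_P|-\sum_{e\in S'}\frac{|I_e|}q\ >\ \ve q^2-q\ \ge\
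\frac{2\ve q^2}3 .
\]
The terms below $\ve q/3$ contribute at most $\ve q^2/3$, and every term is at most $q$. So
the graph of $P$ contains more than $\ve q/3$ points of $\Pi$. The hypothesis
$q>81\lambda\ve^{-4}\ln^2q$ gives $\ve q/3>\sqrt{\lambda|\Pi|}$, so the Guruswami--Sudan
algorithm finds $P$.\hfill$\square$

\end{document}
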